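# Well posedness for the motion of a marine ice sheet with a free grounding line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shallow shelf equations for a marine ice sheet in two horizontal dimensions. The ice rests on the bed where it is thick enough and floats elsewhere, and the basal friction jumps across the unknown grounding line. We prove local existence, uniqueness and Lipschitz dependence on the data in Hölder spaces, for Glen's flow law and Weertman's sliding law, under nondegeneracy conditions on the initial state. The grounding line may reach the ice front, and it may either change topology or be tangent to the flow.

## 1. Introduction

We consider the shallow shelf equations
$$\partial_t h+\operatorname{div}(hu)=a,\tag{1.1}$$
$$\operatorname{div}\big(h\,\Sigma(Du)\big)-\mathbf 1_{\{\varphi>0\}}\,\mu\,|u|^{m-1}u=h\nabla s,\tag{1.2}$$
for a thin sheet of ice that occupies a moving domain $\Omega_t\subset\mathbb R^2$. The unknowns are $\Omega_t$, the thickness $h>0$ and the horizontal velocity $u$, whose symmetric gradient is $Du$. The accumulation rate $a(t,x)$, the bed elevation $b(x)$ and the friction coefficient $\mu(x)>0$ are given smooth functions, and $0<m\le1$. If $r\in(0,1)$ is the ratio of the densities of ice and water, the height above flotation and the surface elevation are
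$$\varphi=h+b/r,\qquad s=(1-r)h+r\varphi_+ .\tag{1.3}$$
The ice is grounded where $\varphi>0$, and the set $\{\varphi=0\}$ is the *grounding line*. In suitable units the stress is
$$\Sigma(D)=\big(\kappa^2+\tfrac12|D|^2+\tfrac12(\operatorname{tr}D)^2\big)^{(p-2)/2}\big(D+(\operatorname{tr}D)I\big),\qquad 1<p\le2,\quad\kappa\ge0 .\tag{1.4}$$
Glen's law is the case $\kappa=0$, and the customary exponents are $p=4/3$ and $m=1/3$. The front $\partial\Omega_t$ moves with the ice. It lies in the sea, and with $\nu$ its exterior normal the balance of forces there is
$$h\,\Sigma(Du)\nu=\Pi\nu,\qquad \Pi=\tfrac12h^2-\tfrac r2(h-\varphi_+)^2 .\tag{1.5}$$

The model goes back to Morland [Mo] and MacAyeal [Ma]. It is a standard model for the motion of grounding lines, in particular for the instability proposed by Weertman [W]; see [S2, P]. For a fixed geometry the velocity solves a convex variational problem [S1, JG]. For the evolution, Schoof [S2] gave a boundary layer theory in one horizontal dimension, and there is a large numerical literature [P, JG]. The existence theorems of [CD, PT] concern the shallow ice approximation, which is a scalar parabolic model for grounded ice. We know of no earlier theorem giving existence and uniqueness for (1.1)–(1.5) in two horizontal dimensions when a grounding line is present.

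Let $\Omega=\Omega_0$ and $h_0$ be the initial data, and set
$$\varphi_0=h_0+b/r,\qquad G_0=\{y\in\Omega:\varphi_0>0\},\qquad \Gamma_0=\{y\in\overline\Omega:\varphi_0=0\}.$$
We assume that $G_0$ is not empty. Then (1.2) and (1.5) determine the initial velocity $u_0$. We fix exponents $0<\alpha<\beta<\min(m,1/2)$ and require
$$u_0\in C^{1,\beta}(\overline\Omega),\qquad \kappa+|Du_0|>0,\qquad |u_0|+|\nabla u_0|>0\quad\text{on }\overline\Omega .\tag{1.6}$$
This keeps us away from the singular point of Glen's law. The velocity itself is allowed to vanish, as it does at an ice dome.

The initial rate of change of $\varphi$ along the particle paths is
$$\varphi_1=a(0,\cdot)-h_0\operatorname{div}u_0+u_0\cdot\nabla b/r .\tag{1.7}$$
We call a zero of $\varphi_1$ on $\Gamma_0$ a *grazing point*. Such points must occur on a closed grounding line if the ice runs aground on one side and lifts off on the other. At an interior grazing point of a regular grounding line, the data also determine the second derivative $\varphi_2$ of $\varphi$ along the particle path; see (4.3). We assume one of the following conditions.

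**(I)** $\Gamma_0$ has area zero and contains no grazing point.

**(II)** $\nabla\varphi_0\neq0$ on $\Gamma_0$, the curve $\Gamma_0$ is transversal to $\partial\Omega$ wherever they meet, and every grazing point lies in $\Omega$ and has $\varphi_2\ne0$.

Condition (I) asks for no regularity of the grounding line, so grounded regions may appear, disappear or merge. Condition (II) allows particles to graze the grounding line, provided that the contact is quadratic. We write $X(t,\cdot):\Omega\to\Omega_t$ for the flow map of $u$.

**Theorem 1.1.** *Let $\Omega$ be a bounded connected domain of class $C^{2,\alpha}$, and let $h_0\in C^{1,\alpha}(\overline\Omega)$ be positive with $G_0\neq\emptyset$. Suppose that (1.6) holds, together with (I) or (II). Then there are $T>0$ and a neighborhood of $h_0$ in $C^{1,\alpha}(\overline\Omega)$ such that, for every initial thickness in this neighborhood, (1.1)–(1.5) has a solution for $0\le t\le T$ with*
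$$(X,\,h\circ X)\in C\big([0,T];C^{2,\alpha}\times C^{1,\alpha}\big),\qquad u\circ X\in L^\infty\big(0,T;C^{1,\beta}\big).$$
*It is the only solution with $(X,h\circ X)\in C([0,T];C^{1,\beta}\times C^\beta)$. Any two of these solutions satisfy*
$$\sup_{t\le T}\Big(\|X-X'\|_{C^{1,\alpha}}+\|h\circ X-h'\circ X'\|_{C^\alpha}\Big)\le C\,\|h(0)-h'(0)\|_{C^\alpha}.\tag{1.8}$$
*In case (II) the grounding line remains a finite union of $C^{1,\alpha}$ curves.*

The condition at the grazing points is generic.

**Theorem 1.2.** *Let $\Omega$ and $h_0$ be as above and satisfy (1.6). Suppose that $\nabla\varphi_0\ne0$ on $\Gamma_0$ and that $\Gamma_0$ is transversal to $\partial\Omega$. Then for almost every $c_0\in\mathbb R$, and then for all but finitely many $c_1\in\mathbb R$, condition (II) holds with $a$ replaced by $a+c_0+c_1t$.*

In section 8 we construct data satisfying the hypotheses for all $p,m,\kappa$. We also show that the thickness need not be unique for a sheet that starts exactly at flotation. We do not treat calving, melt rates that jump at the grounding line, or data for which $\Gamma_0$ contains both a grazing point and a critical point of $\varphi_0$.

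We now describe the proof. In Lagrangian coordinates the front is fixed, and the problem becomes an ordinary differential equation for $X$ and $\varphi\circ X$. The difficulty is that the data of the elliptic equation for the velocity do not depend on the unknowns in a Lipschitz way in the norms of Schauder theory. In addition, $\nabla^2u$ jumps across the grounding line, whereas we need a continuous gradient of the thickness to control that line.

Both losses disappear after integration in time, because each particle stays close to the grounding line only briefly. To use this we prove a Schauder estimate in which the time integral is taken before the supremum over balls. In case (II) the estimate for the time spent near the grounding line must itself survive the iteration. This requires a bound for the time derivative of the strain at the grazing points.

That transversal crossing restores uniqueness for discontinuous differential equations is classical [F]. Nondegeneracy conditions in space or time have been used for the same purpose for parabolic equations with discontinuous reaction terms [DT, GT, DHO]. Our oscillation estimates are modeled on Campanato's method [C].

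Section 2 contains the Lagrangian formulation and the solution of the velocity equation. The integrated Schauder estimate is proved in section 3, and the grazing points are studied in section 4. In section 5 we define the space for the iteration and estimate the time spent near the grounding line. The main nonlinear estimates are in section 6, and Theorem 1.1 is proved in section 7. Section 8 contains the proof of Theorem 1.2 and the examples.

## 2. Lagrangian coordinates and the velocity equation.

We write $\Omega_\rho(x)=\Omega\cap B_\rho(x)$, always with $x\in\overline\Omega$ and $0<\rho\le2\operatorname{diam}\Omega$. The constants implied by $\lesssim$ depend only on the reference data of Theorem 1.1 and on the exponents.

Considering the grounded and floating parts separately, one finds
$$h\nabla s=\nabla\Pi+\varphi_+\nabla b,\qquad \Pi=\tfrac{1-r}2h^2+r\varphi_+(h-\varphi/2).$$
With $N(u)=|u|^{m-1}u$, the weak form of (1.2) and (1.5) is therefore
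$$\int_{\Omega_t}\big(h\Sigma(Du)-\Pi I\big):\nabla\psi+\big(\varphi_+\nabla b+\mathbf 1_{\{\varphi>0\}}\mu N(u)\big)\cdot\psi\,dx=0\tag{2.1}$$
for all $\psi\in C^1(\overline{\Omega_t};\mathbb R^2)$. If the grounded set is not empty, there is at most one solution in $W^{1,p}$. Indeed, $\Sigma$ and $N$ are gradients of strictly convex functions. Two solutions therefore have the same strain and agree on an open set, so they are equal.

Let $U=u\circ X$, $\Phi=\varphi\circ X$ and $H=h\circ X=\Phi-b(X)/r$. The unknown is $Z=(X,\Phi)$, and we put $z=(X,\nabla X,\Phi)$. With $J=\det\nabla X$, equation (2.1) becomes
$$\int_\Omega\big(P(z,\nabla U)+\Phi_+\Xi(z)\big):\nabla\psi+\big(\Phi_+f(z)+\mathbf 1_{\{\Phi>0\}}\tilde\mu(z)N(U)\big)\cdot\psi\,dy=0,\tag{2.2}$$
where
$$P(z,Q)=J\Big(H\,\Sigma\big(\operatorname{sym}(Q\nabla X^{-1})\big)-\tfrac{1-r}2H^2I\Big)\nabla X^{-T},$$
$$\Xi=-rJ(H-\Phi/2)\nabla X^{-T},\qquad f=J\,(\nabla b)(X),\qquad \tilde\mu=J\mu(X).$$
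The evolution equations are
$$\partial_tX=U,\qquad \partial_t\Phi=\Lambda(t,z,U,\nabla U):=a(t,X)-H\operatorname{tr}(\nabla U\nabla X^{-1})+(\nabla b)(X)\cdot U/r.\tag{2.3}$$

For $0<\gamma<1$ let $E^\gamma=C^{1,\gamma}(\overline\Omega;\mathbb R^2)\times C^\gamma(\overline\Omega)$, and let $\|Z\|_{E^{1+\alpha}}=\|Z\|_{E^\alpha}+\|\nabla Z\|_{E^\alpha}$. Put $Z_0=(\mathrm{id},\varphi_0)$ and $Z_1=(u_0,\varphi_1)$.

**Definition 2.1.** A solution is a pair $Z\in C([0,T];E^\beta)$, $U\in L^1(0,T;W^{1,p})$ such that $X(t)$ is a diffeomorphism, $X(0)=\mathrm{id}$, $H>0$, (2.2) holds for almost every $t$, and (2.3) holds in integrated form.

If $Z$ is close to $Z_0$ in $E^\beta$, then $X$ is a diffeomorphism, $H>0$, and $\Phi>0$ on a fixed disc $D_0\subset G_0$. By (1.6), $P$ is smooth near the values of $(z_0,\nabla u_0)$. The tensor $A_0=\partial_QP(z_0,\nabla u_0)$ belongs to $C^\beta$ and satisfies $A_0\xi:\xi\ge c|\operatorname{sym}\xi|^2$ for some $c>0$.

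Let $(Z,U)$ and $(Z',U')$ be close to $(Z_0,u_0)$ in $E^\beta\times C^{1,\beta}$, and put $w=U'-U$ and $U_\theta=U+\theta w$. Subtracting the two equations (2.2) gives
$$\int_\Omega(A\nabla w+F):\nabla\psi+(Vw+g)\cdot\psi\,dy=0,\tag{2.4}$$
with
$$A=\int_0^1\partial_QP(z,\nabla U_\theta)\,d\theta,\qquad V=\mathbf 1_{\{\Phi>0\}}\tilde\mu(z)\int_0^1dN(U_\theta)\,d\theta,\tag{2.5}$$
$$F=F^\flat+(\Phi'_+-\Phi_+)\Xi(z),\qquad g=g^\flat+\big(\mathbf 1_{\{\Phi'>0\}}-\mathbf 1_{\{\Phi>0\}}\big)\tilde\mu(z)N(U').\tag{2.6}$$
Here
$$F^\flat=P(z',\nabla U')-P(z,\nabla U')+\Phi'_+\big(\Xi(z')-\Xi(z)\big),$$
$$g^\flat=\Phi'_+f(z')-\Phi_+f(z)+\mathbf 1_{\{\Phi'>0\}}\big(\tilde\mu(z')-\tilde\mu(z)\big)N(U'),$$
so that
$$\|F^\flat\|_{C^\gamma}+\|g^\flat\|_{L^\infty}\lesssim\|Z'-Z\|_{E^\gamma},\qquad\gamma=\alpha,\beta.\tag{2.7}$$

For the remaining terms in (2.6), suppose that $\Phi$ is bounded in $C^1$ and that $\|\Phi'-\Phi\|_{C^\gamma}\le\delta$. Then
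$$\big|\mathbf 1_{\{\Phi'>0\}}-\mathbf 1_{\{\Phi>0\}}\big|\le\mathbf 1_{\{|\Phi|\le\delta\}},\qquad \operatorname*{osc}_{\Omega_\rho(x)}(\Phi'_+-\Phi_+)\lesssim\delta\rho^\gamma+\min(\delta,\rho)\,\mathbf 1_{\{|\Phi(x)|\le C(\delta+\rho)\}}.\tag{2.8}$$
To see the second inequality, note that if $|\Phi(x)|>C(\delta+\rho)$, then $\Phi$ and $\Phi'$ have the same constant sign on $\Omega_\rho(x)$. In every case the oscillation is bounded both by $2\delta$ and by $C(\rho+\delta\rho^\gamma)$.

Fix $\tau>1$ with $(1-m)\tau<1$. Then fix $q\in(1,2)$ so close to $2$ that $\sigma=2/q-1$ satisfies
$$\sigma\le\min(m-\beta,\ \beta-\alpha),\qquad \sigma<2(1-1/\tau).\tag{2.9}$$
Note that $W^{1,q}\subset L^{2/\sigma}$.

**Definition 2.2.** Let $\varepsilon_0$ be a small and $M$ a large fixed constant. The pair $(A,V)$ is *admissible* if

- $\|A-A_0\|_{L^\infty}\le\varepsilon_0$ and $\|A\|_{C^\beta}\le M$;
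- $V$ is symmetric and nonnegative, and $V\ge M^{-1}I$ on $D_0$;
- $\|V\|_{L^\tau(\Omega_\rho(x))}\le M\rho^{m-1+2/\tau}$ for all $x$ and $\rho$.

We choose $\varepsilon_0$ so that, by Korn's inequality, the bilinear form in (2.4) is uniformly coercive on $H^1$. We also choose it so that the matrices $v\mapsto A(v\otimes\xi)\xi$, $|\xi|=1$, are uniformly invertible.

**Lemma 2.3.** *For $M$ large enough, the pair (2.5) is admissible whenever $(Z,U)$ and $(Z',U')$ are sufficiently close to $(Z_0,u_0)$.*

*Proof.* The conditions on $A$ are clear. The lower bound for $V$ follows from $dN(v)\ge m|v|^{m-1}I$ and $m\le 1$.

Extend $U_\theta$ to $\mathbb R^2$ by a fixed extension operator. By (1.6), $\overline\Omega$ is covered by finitely many fixed squares, on each of which either $|U_\theta|$ or a fixed partial derivative of a fixed component of $U_\theta$ is bounded away from zero. Integrating along lines gives
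$$\int_{\Omega_\rho(x)}|U_\theta|^{(m-1)\tau}\,dy\lesssim\rho^{2+(m-1)\tau}.$$
Minkowski's inequality completes the proof. ∎

The same bound holds for a slightly larger $\tau$. Hence the integral of $dN$ in (2.5) converges in $L^\tau$ whenever $U$ and $U'$ converge in $C^1$.

Let
$$\|g\|_{M^\gamma}=\sup_{x,\rho}\ \rho^{-1-\gamma}\int_{\Omega_\rho(x)}|g|\,dy.$$
Hölder's inequality and (2.9) give
$$\|Vw\|_{M^\beta}\lesssim\|w\|_{W^{1,q}}.\tag{2.10}$$

We use two classical estimates for coercive elliptic systems with natural boundary conditions; see [ADN] and [M, Chapter 6]. They hold uniformly for admissible $A$ and for its transpose.

**(E1)** If $w\in H^1$ and $|\int_\Omega A\nabla w:\nabla\psi|\le K\|\psi\|_{W^{1,q}}$ for all $\psi\in C^1(\overline\Omega)$, then $\|w\|_{W^{1,q'}}\lesssim K+\|w\|_{H^1}$, where $q'=q/(q-1)$.

**(E2)** Let $\gamma\in\{\alpha,\beta\}$ and $w\in H^1(\Omega_\rho(x))$. Suppose that $\int_\Omega(A\nabla w+F):\nabla\psi+g\cdot\psi=0$ for all $\psi\in C^1_c(B_\rho(x))$. Then
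$$\|\nabla w\|_{L^\infty(\Omega_{\rho/2})}+\rho^\gamma[\nabla w]_{C^\gamma(\Omega_{\rho/2})}\lesssim\rho^{-2/q}\|\nabla w\|_{L^q(\Omega_\rho)}+\|F\|_{L^\infty}+\rho^\gamma\big([F]_{C^\gamma}+\|g\|_{M^\gamma}\big),$$
with the norms of $F$ and $g$ taken on $\Omega_\rho$.

The term $g$ in (E2) reduces to the usual form of the Schauder estimate. Indeed, $g\mathbf 1_{\Omega_\rho}$ is the divergence of the gradient of its Newtonian potential, and this gradient is $C^\gamma$ with seminorm $\lesssim\|g\|_{M^\gamma}$. It thus contributes $C^\gamma$ terms to $F$ and to the conormal data.

**Lemma 2.4.** *If $(A,V)$ is admissible and $F,g\in L^2$, then (2.4) has a unique solution $w\in H^1$, and*
$$\|w\|_{W^{1,q}}\lesssim\|F\|_{L^q}+\|g\|_{L^1},\tag{2.11}$$
$$\|w\|_{C^{1,\gamma}}\lesssim\|F\|_{C^\gamma}+\|g\|_{M^\gamma},\qquad\gamma=\alpha,\beta.\tag{2.12}$$

*Proof.* Existence and uniqueness follow from the Lax–Milgram lemma. Given $\ell\in(W^{1,q})^*$, let $v\in H^1$ solve the adjoint problem with right side $\ell$. Since $v$ lies in every $L^k$ with $k<\infty$, the last inequality in (2.9) shows that $Vv\in(W^{1,q})^*$. By (E1),
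$$\|v\|_{L^\infty}\lesssim\|v\|_{W^{1,q'}}\lesssim\|\ell\|.$$
Now $\ell(w)=-\int F:\nabla v+g\cdot v$, which proves (2.11). Estimate (2.12) follows from (2.10), (2.11) and (E2). ∎

Under either (I) or (II),
$$\vartheta(\delta):=\big|\{|\varphi_0|\le\delta\}\big|\to0\qquad\text{as }\delta\to0.$$

**Proposition 2.5.** *There is an open neighborhood $\mathcal U$ of $Z_0$ in $E^\beta$ such that for $Z\in\mathcal U$ equation (2.2) has a solution $U(Z)\in C^{1,\beta}$, which is unique in $W^{1,p}$. Moreover $U(Z)\to u_0$ in $C^{1,\beta}$ as $Z\to Z_0$ in $E^\beta$. The map $U:\mathcal U\to C^{1,\alpha}$ is continuous at every $Z$ with $|\{\Phi=0\}|=0$.*

*Proof.* Let $\mathcal B$ be a small closed ball about $0$ in $C^{1,\beta}$, and let $\delta=\|Z-Z_0\|_{E^\beta}$. For $\bar w\in\mathcal B$, form (2.5) and (2.6) from the pairs $(Z_0,u_0)$ and $(Z,u_0+\bar w)$, and let $w$ solve (2.4). By (2.7), (2.8) and (2.12),
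$$\|w\|_{C^{1,\beta}}\lesssim\delta^{1-\beta}+\vartheta(\delta)^{(1-\beta)/2}.\tag{2.13}$$
Here we used $\min(\delta,\rho)\le\delta^{1-\beta}\rho^\beta$ and $\min(\rho^2,\vartheta)\le\rho^{1+\beta}\vartheta^{(1-\beta)/2}$.

For small $\delta$, the map $\bar w\mapsto w$ therefore sends $\mathcal B$ into itself. The ball $\mathcal B$ is convex and compact in $C^1$. The map is continuous in that topology: $A,F,g$ converge uniformly, $V$ converges in $L^\tau$, and the limiting linear problem has only one solution. Schauder's fixed point theorem gives a solution $U=u_0+w$ of (2.2), and it satisfies (2.13).

Uniqueness was shown after (2.1). At a point where $|\{\Phi=0\}|=0$, continuity in $W^{1,q}$ follows from (2.6) and (2.11). The bound in $C^{1,\beta}$ improves this to continuity in $C^{1,\alpha}$. ∎

We take $\mathcal U$ so small that Lemma 2.3 applies to any two of its elements. For $Z\in\mathcal U$, the system (2.3) reads
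$$\partial_tZ=R(t,Z):=\big(U(Z),\ \Lambda(t,z,U(Z),\nabla U(Z))\big).\tag{2.14}$$
The function $R$ is bounded in $E^\beta$, and $R(t,Z)\to Z_1$ in $E^\beta$ as $(t,Z)\to(0,Z_0)$.

## 3. Schauder estimates integrated in time.

Let $F_{x,\rho}$ be the mean of $F$ over $\Omega_\rho(x)$, and let
$$\omega(F;x,\rho)=|\Omega_\rho(x)|^{-1/q}\,\|F-F_{x,\rho}\|_{L^q(\Omega_\rho(x))}.$$
For functions on $I\times\Omega$, where $I$ is a time interval, define
$$|||F|||=\int_I\|F(t)\|_{L^q}\,dt+\sup_{x,\rho}\ \rho^{-\alpha}\int_I\omega(F(t);x,\rho)\,dt,\tag{3.1}$$
$$\langle g\rangle=\sup_{x,\rho}\ \rho^{-1-\beta}\int_I\int_{\Omega_\rho(x)}|g|\,dy\,dt.\tag{3.2}$$
The norm (3.1) can be finite even if $F(t)$ has a jump at every time, provided that the jump moves.

**Lemma 3.1.** *We have*
$$\Big\|\int_IF\,dt\Big\|_{C^\alpha}\lesssim|||F|||,\qquad |||w|||\lesssim\int_I\|w\|_{L^q}\,dt+|||\nabla w|||,$$
$$|||\ell F|||\lesssim\sup_t\|\ell(t)\|_{C^\alpha}\,|||F|||,\qquad |||\ell|||\lesssim|I|\sup_t\|\ell(t)\|_{C^\alpha}.$$

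*Proof.* Compare the means over successive dyadic balls and integrate in time. This gives, for $\rho\le\rho'$,
$$\int_I|F_{x,\rho}|\,dt\lesssim|||F|||,\qquad \int_I(\rho')^{-2/q}\|F-F_{x,\rho}\|_{L^q(\Omega_{\rho'}(x))}\,dt\lesssim(\rho')^\alpha|||F|||.\tag{3.3}$$
The first assertion is Minkowski's inequality combined with Campanato's characterization of $C^\alpha$ [C]. The second follows from (3.3) and Poincaré's inequality on $\Omega_\rho(x)$ for small $\rho$; large radii are controlled by the $L^q$ norm. The third follows from (3.3) and
$$\omega(\ell F;x,\rho)\lesssim\|\ell\|_{L^\infty}\,\omega(F;x,\rho)+\rho^\alpha[\ell]_{C^\alpha}|F_{x,\rho}|.$$
The fourth is immediate. ∎

**Proposition 3.2.** *Suppose that for almost every $t\in I$ the pair $(A(t),V(t))$ is admissible, $F(t),g(t)\in L^2$, and $w(t)\in H^1$ solves (2.4). Then*
$$|||w|||+|||\nabla w|||\lesssim|||F|||+\langle g\rangle.\tag{3.4}$$

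No continuity of the coefficients in time is assumed.

*Proof.* By (2.11), $\int_I\|w\|_{W^{1,q}}dt\lesssim|||F|||+\langle g\rangle$. By Lemma 3.1 it remains to estimate the oscillation of $\nabla w$.

Fix $t$, $x$ and $\rho\le\operatorname{diam}\Omega$. Let $\rho_j=2^j\rho$, and let $n\ge1$ be the first index with $\rho_n\ge\operatorname{diam}\Omega$. Let $\chi_1$ be the indicator function of $\Omega_{\rho_1}(x)$, and for $2\le j\le n$ let $\chi_j$ be that of $\Omega_{\rho_j}(x)\setminus\Omega_{\rho_{j-1}}(x)$. Put $\bar F=F_{x,\rho_1}$.

Write $w=w_0+\dots+w_n$, where $w_0$ solves (2.4) with data $(\bar F,0)$, and $w_j$ solves it with data $(\chi_j(F-\bar F),\chi_jg)$ for $j\ge1$. Set
$$d_j=\rho_j^{-2/q}\Big(\|F-\bar F\|_{L^q(\Omega_{\rho_j}(x))}+\|g\|_{L^1(\Omega_{\rho_j}(x))}\Big).$$
By (2.12), $\omega(\nabla w_0;x,\rho)\lesssim\rho^\beta|\bar F|$. By (2.11), $\|w_j\|_{W^{1,q}}\lesssim\rho_j^{2/q}d_j$, and in particular $\omega(\nabla w_1;x,\rho)\lesssim d_1$.

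For $j\ge2$, the data of $w_j$ vanish on $\Omega_{\rho_{j-1}}(x)$. We apply (E2) on this set with $\gamma=\beta$, treating $Vw_j$ by (2.10). This gives $\omega(\nabla w_j;x,\rho)\lesssim2^{-j\beta}d_j$. Hence
$$\omega(\nabla w;x,\rho)\lesssim\rho^\beta|\bar F|+\sum_{j=1}^n2^{-j\beta}d_j.\tag{3.5}$$

This inequality is linear in the local sizes of the data, so we can integrate it in time. By (3.3) and (2.9),
$$\int_Id_j\,dt\lesssim\rho_j^\alpha|||F|||+\rho_j^{\beta-\sigma}\langle g\rangle\lesssim2^{j\alpha}\rho^\alpha\big(|||F|||+\langle g\rangle\big).$$
The term $\int_I|\bar F|\,dt$ is also bounded by (3.3). Since $\alpha<\beta$, the sum in (3.5) converges, and (3.4) follows. ∎

## 4. Estimates near the grazing points.

In this section we assume only that $\nabla\varphi_0\ne0$ on $\Gamma_0$ and that $\Gamma_0$ is transversal to $\partial\Omega$. We first construct a function that removes a jump from the data. Piecewise estimates of this type are well known; see [LN]. We need the pointwise bound (4.1), so we give the construction.

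**Lemma 4.1.** *Let $D\subset\Omega$ be a rectangle and let $A$ be admissible. Let $\Phi$ be bounded in $C^{1,\alpha}(\overline D)$ with $|\nabla\Phi|\ge c>0$, and let $Y\in C^\alpha(\overline D)$ be matrix valued. Then there are a Lipschitz function $K:D\to\mathbb R^2$ and a matrix function $\hat F$ with $\|\hat F\|_{C^\alpha}\lesssim\|Y\|_{C^\alpha}$ such that*
$$\int_D\big(A\nabla K+\mathbf 1_{\{\Phi>0\}}Y\big):\nabla\psi=\int_D\hat F:\nabla\psi,\qquad\psi\in C^1_c(D),$$
$$|\nabla K(y)|\lesssim|Y(y)|+\|Y\|_{C^\alpha}|\Phi(y)|^\alpha\quad\text{a.e.}\tag{4.1}$$
*If $A,\Phi,\nabla\Phi,Y$ converge uniformly, then so does $K$.*

*Proof.* Put $\xi=\nabla\Phi$ and define $v$ by $A(v\otimes\xi)\xi=-Y\xi$. Then
$$Y+A(v\otimes\xi)=v'\otimes\xi^\perp$$
for some vector $v'$. Both $v$ and $v'$ are $C^\alpha$, and $|v|+|v'|\lesssim|Y|$. Extend them to $\mathbb R^2$ by reflection and a cutoff.

With a standard mollifier $\chi$, set
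$$\ell_v(y,\lambda)=\lambda\int v(y-\lambda\zeta)\chi(\zeta)\,d\zeta,\qquad\lambda\ge0.$$
Its derivatives are
$$\nabla_y\ell_v=\int v(y-\lambda\zeta)\otimes\nabla\chi\,d\zeta,\qquad \partial_\lambda\ell_v=\int v(y-\lambda\zeta)\big(\chi-\operatorname{div}(\zeta\chi)\big)\,d\zeta.$$
They are $C^\alpha$ in $(y,\lambda)$, and at $\lambda=0$ they equal $0$ and $v$ respectively.

Let $K(y)=\ell_v(y,\Phi_+(y))$. Then $\nabla K=\mathbf 1_{\{\Phi>0\}}v\otimes\xi+E$, where
$$E=\nabla_y\ell_v(y,\Phi_+)+\big(\partial_\lambda\ell_v(y,\Phi_+)-v\big)\otimes\xi .$$
Thus $\|E\|_{C^\alpha}\lesssim\|Y\|_{C^\alpha}$ and $|E|\lesssim\|Y\|_{C^\alpha}\Phi_+^\alpha$, which gives (4.1).

Define $K'$ in the same way from $v'$. In the expression
$$\hat F=A\nabla K+\mathbf 1_{\{\Phi>0\}}Y-\nabla^\perp K'$$
the discontinuous terms cancel, so $\hat F\in C^\alpha$. The rows of $\nabla^\perp K'$ are divergence free, which gives the integral identity. The last assertion is clear from the construction. ∎

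We now differentiate (2.2) formally at $t=0$. Let $z_1=(u_0,\nabla u_0,\varphi_1)$ and $V_0=\mathbf 1_{G_0}\mu\,dN(u_0)$. With all coefficients evaluated at $(z_0,\nabla u_0)$, put
$$F_1=\partial_zP\,z_1+(\varphi_0)_+\partial_z\Xi\,z_1+\mathbf 1_{G_0}\varphi_1\Xi,$$
$$g_1=(\varphi_0)_+\partial_zf\,z_1+\mathbf 1_{G_0}\big(\varphi_1f+(\partial_z\tilde\mu\,z_1)N(u_0)\big).$$
By coercivity and the trace theorem, there is a unique $u_1\in H^1$ such that, for all $\psi$,
$$\int_\Omega(A_0\nabla u_1+F_1):\nabla\psi+(V_0u_1+g_1)\cdot\psi\,dy+\int_{\Gamma_0}\frac{\varphi_1\mu N(u_0)\cdot\psi}{|\nabla\varphi_0|}\,dl=0.\tag{4.2}$$
We shall see that $u_1$ and $\nabla u_1$ have limits at each grazing point in $\Omega$. At such a point we define
$$\varphi_2=\partial_t\Lambda+\partial_z\Lambda\,z_1+\partial_U\Lambda\,u_1+\partial_Q\Lambda\,\nabla u_1,\tag{4.3}$$
with the derivatives of $\Lambda$ evaluated at $(0,z_0,u_0,\nabla u_0)$.

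The iteration will use paths $Z:[0,T]\to E^{1+\alpha}$ that satisfy
$$\|Z(t)-Z_0\|_{E^{1+\alpha}}\le\varepsilon,\qquad\|Z(t')-Z(t)-(t'-t)Z_1\|_{E^\alpha}\le\varepsilon|t'-t|,\qquad T\le\varepsilon.\tag{4.4}$$
For small $\varepsilon$ such a path stays in $\mathcal U$. We denote the second component of $R(t,Z(t))$ by $\Lambda_Z(t,y)$.

**Proposition 4.2.** *Let $y_0\in\Omega$ be a grazing point and let $e>0$. There are $\rho>0$ and $\varepsilon>0$ such that every path satisfying (4.4) obeys*
$$\big|\Lambda_Z(t',y)-\Lambda_Z(t,y)-(t'-t)\varphi_2(y_0)\big|\le e\,|t'-t|,\qquad y\in B_\rho(y_0),\quad t,t'\in[0,T].\tag{4.5}$$

*Proof.* Take any sequence of paths satisfying (4.4) with $\varepsilon_j\to0$, any times $t_j<t_j'$, and any points $y_j\to y_0$. Write $Z,Z'$ for the values of the $j$th path at these two times, and $U,U'$ for the corresponding velocities. Put
$$\lambda=t'_j-t_j,\qquad W_j=(U'-U)/\lambda,\qquad\dot\Phi=(\Phi'-\Phi)/\lambda.$$
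We have $(Z'-Z)/\lambda\to Z_1$ in $E^\alpha$ and $U,U'\to u_0$ in $C^{1,\beta}$. Since $\Lambda$ is smooth, it suffices to show that
$$W_j(y_j)\to u_1(y_0),\qquad\nabla W_j(y_j)\to\nabla u_1(y_0).\tag{4.6}$$

*Weak convergence.* Let $\Phi_\theta=\Phi+\theta(\Phi'-\Phi)$ for $0\le\theta\le1$. The curves $\Gamma_\theta=\{\Phi_\theta=0\}$ are regular and transversal to $\partial\Omega$, and they converge to $\Gamma_0$ in $C^1$, uniformly in $\theta$. Differentiate $(\Phi_\theta)_+$ and $\mathbf 1_{\{\Phi_\theta>0\}}$ in $\theta$, using the coarea formula for the latter. After division by $\lambda$, the last terms in (2.6) then contribute to (2.4) the quantity $\int_0^1L_\theta(\psi)\,d\theta$, where
$$L_\theta(\psi)=\int_{\{\Phi_\theta>0\}}\dot\Phi\,\Xi(z):\nabla\psi\,dy+\int_{\Gamma_\theta}\frac{\dot\Phi\,\tilde\mu(z)N(U')\cdot\psi}{|\nabla\Phi_\theta|}\,dl.\tag{4.7}$$
These functionals are uniformly bounded on $H^1$. By (2.7), $F^\flat/\lambda$ is bounded in $C^\alpha$ and $g^\flat/\lambda$ is bounded in $L^\infty$. Hence $W_j$ is bounded in $H^1$.

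Moreover $A\to A_0$ uniformly and $V\to V_0$ in $L^\tau$. For each $\psi\in C^1(\overline\Omega)$, the data terms converge to those of (4.2). By uniqueness, $W_j\to u_1$ weakly in $H^1$.

*Convergence near $y_0$.* Rotate the coordinates so that $\nabla\varphi_0(y_0)$ points along $e_2$. Choose a rectangle $D\Subset\Omega$ centered at $y_0$ on which $\partial_2\Phi_\theta\ge c>0$, and in which each $\Gamma_\theta$ is a graph over the whole $y^1$ side. Let $k_\theta(y^1)$ be the value of $\dot\Phi\,\tilde\mu(z)N(U')/\partial_2\Phi_\theta$ on this graph. For $\psi\in C^1_c(D)$, integration in $y^2$ gives
$$L_\theta(\psi)=\int_D\mathbf 1_{\{\Phi_\theta>0\}}Y_\theta:\nabla\psi,\qquad Y_\theta=\dot\Phi\,\Xi(z)-k_\theta\otimes e_2 .$$
The matrices $Y_\theta$ are bounded in $C^\alpha(\overline D)$, because $N$ is Hölder continuous with exponent $m>\alpha$. As $j\to\infty$ they converge, uniformly in $y$ and $\theta$, to the matrix $Y^0$ formed in the same way from (4.2). Since $\varphi_1(y_0)=0$, we have $Y^0(y_0)=0$.

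Let $K_j$ be the average over $\theta$ of the functions given by Lemma 4.1 for $(A,\Phi_\theta,Y_\theta)$. Let $K^0$ be the function for $(A_0,\varphi_0,Y^0)$. Then $K_j\to K^0$ uniformly, and by (4.1),
$$|\nabla K_j(y)|\lesssim o(1)+|y-y_0|^\alpha,\qquad|\nabla K^0(y)|\lesssim|y-y_0|^\alpha\quad\text{a.e.}\tag{4.8}$$

The difference $W_j-K_j$ satisfies in $D$ an equation of the form (E2). Its term $F$ is bounded in $C^\alpha$. Its term $g$ is $VW_j+g^\flat/\lambda$, which is bounded in $M^\beta$ by (2.10). So $W_j-K_j$ is bounded in $C^{1,\alpha}$ on a fixed disc about $y_0$, and it converges there in $C^1$ to $u_1-K^0$.

The same argument applied directly to (4.2) shows that $u_1-K^0$ is $C^{1,\alpha}$ near $y_0$. Together with (4.8), this justifies the definition (4.3).

Finally, $W_j\in C^1$, so $K_j$ is $C^1$ on that disc and the first bound in (4.8) holds at every point. Thus $\nabla K_j(y_j)\to0$, and (4.6) follows. ∎

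## 5. The time spent near the grounding line.

In case (II) the set of grazing points is compact. By Proposition 4.2 we can cover it by finitely many open discs $B_i$, centered at grazing points $y_i$, such that for all small $\varepsilon$ estimate (4.5) holds on the doubled disc $2B_i$ with $y_0=y_i$ and $e=|e_i|/2$, where
$$e_i=\varphi_2(y_i)\neq0.$$
In case (I) there are no discs. The discs are fixed from now on, independently of $\varepsilon$ and $T$.

Let $\mathcal K=\mathcal K(\varepsilon,T)$ be the set of paths that satisfy (4.4) and for which
$$t\mapsto \Phi(t,y)/e_i-t^2/4\quad\text{is convex for all } i\text{ and all }y\in B_i .\tag{5.1}$$
These conditions are preserved under uniform convergence in $E^\alpha$. Hence $\mathcal K$ is complete in the metric $\sup_t\|Z(t)-Z'(t)\|_{E^\alpha}$. Put $\eta=1-2\beta>0$.

**Lemma 5.1.** *Let $\varepsilon$ be small, let $Z\in\mathcal K$, and let $I\subset[0,T]$ be an interval. For all $y\in\overline\Omega$ and $\delta>0$,*
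$$\big|\{t\in I:|\Phi(t,y)|\le\delta\}\big|\lesssim|I|^\eta\delta^\beta.\tag{5.2}$$
*Furthermore*
$$\big\langle\mathbf 1_{\{|\Phi|\le\delta\}}\big\rangle\le\varpi(\varepsilon)\,\delta,\qquad0<\delta\le2\varepsilon,\tag{5.3}$$
*where $\varpi(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* By compactness there is $c>0$ such that $|\varphi_0|+|\varphi_1|\ge4c$ outside the discs. Let $\varepsilon\le c$.

If $|\varphi_1(y)|\ge2c$, then by (4.4) the function $\Phi(\cdot,y)$ is monotone with slope at least $c$ in absolute value. If $|\varphi_0(y)|\ge2c$, then $|\Phi(\cdot,y)|\ge c$. In both cases the set in (5.2) has measure $\lesssim\delta$.

For $y\in B_i$, (5.1) shows that this set consists of at most two intervals, each of length $\lesssim\delta^{1/2}$. So for every $y$ its measure is
$$\lesssim\min(|I|,\delta^{1/2})\le|I|^\eta\delta^\beta,$$
which is (5.2).

For (5.3), note that $|\Phi(t,y)|\le\delta\le2\varepsilon$ implies $|\varphi_0(y)|\le3\varepsilon$. In case (I) we integrate in time first and obtain
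$$\int_I\big|\{y\in\Omega_\rho(x):|\Phi|\le\delta\}\big|\,dt\lesssim\delta\min\big(\rho^2,\vartheta(3\varepsilon)\big)\le\vartheta(3\varepsilon)^{(1-\beta)/2}\,\delta\rho^{1+\beta}.$$

In case (II), the set $\{|\varphi_0|\le3\varepsilon\}$ is covered by finitely many fixed squares. On each of them a fixed directional derivative of an extension of $\Phi(t)$ is bounded below. Therefore
$$\big|\{y\in\Omega_\rho(x):|\Phi(t)|\le\delta\}\big|\lesssim\rho\min(\delta,\rho).$$
This set is empty unless $|\Phi(t,x)|\lesssim\delta+\rho$. We now use (5.2) and the elementary inequality
$$\min(\delta,\rho)\max(\delta,\rho)^\beta\le\delta\rho^\beta.\tag{5.4}$$
The time integral is then $\lesssim T^\eta\delta\rho^{1+\beta}$, and $T\le\varepsilon$. ∎

We record two consequences. First, $\mathbf 1_{\{\Phi(t)>0\}}$ is constant on $\Omega_\rho(x)$ unless $|\Phi(t,x)|\lesssim\rho$. Hence (5.2) gives
$$|||\mathbf 1_{\{\Phi>0\}}|||\lesssim|I|^\eta.\tag{5.5}$$

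Second, (5.2) and Fubini's theorem show that $\{\Phi(t)=0\}$ has area zero for almost every $t$. By interpolation, the path $Z$ is continuous in $E^\beta$. By Proposition 2.5, $R(t,Z(t))$ is then bounded and almost everywhere continuous with values in $E^\alpha$, so it is Bochner integrable.

## 6. Estimates for differences and for second derivatives.

**Proposition 6.1.** *The following holds if $\varepsilon$ is small. Let $Z\in\mathcal K$ and $T'\le T$. Let $Z'\in C([0,T'];\mathcal U)$ be a path with $U(Z'(t))$ measurable in $t$, and suppose that*
$$\delta:=\sup_{t\le T'}\|Z'(t)-Z(t)\|_{E^\alpha}\le2\varepsilon.$$
*Then*
$$\sup_{t\le T'}\Big\|\int_0^t\big(R(t',Z'(t'))-R(t',Z(t'))\big)\,dt'\Big\|_{E^\alpha}\le\frac\delta2.\tag{6.1}$$

No nondegeneracy is required of $Z'$.

*Proof.* Let $I=[0,t]$. The difference $w=U(Z')-U(Z)$ solves (2.4)–(2.6) with admissible coefficients. By (2.7),
$$|||F^\flat|||+\langle g^\flat\rangle\lesssim T\delta.$$
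By (2.8), (5.2) and (5.4),
$$\int_I\omega(\Phi'_+-\Phi_+;x,\rho)\,dt'\lesssim T\delta\rho^\alpha+T^\eta\min(\delta,\rho)\max(\delta,\rho)^\beta\lesssim T^\eta\delta\rho^\alpha.$$
Also $|\Phi'_+-\Phi_+|\le\delta$. Hence $|||F|||\lesssim T^\eta\delta$ by Lemma 3.1. By (2.8) and (5.3), $\langle g\rangle\lesssim(T+\varpi(\varepsilon))\delta$. Proposition 3.2 now gives
$$|||w|||+|||\nabla w|||\lesssim\big(T^\eta+\varpi(\varepsilon)\big)\delta.$$

The first component of the integrand in (6.1) is $w$. The second has the form $\ell_1\nabla w+\ell_2w+\ell_3$, where $\ell_1,\ell_2$ are bounded in $C^\alpha$ and $\|\ell_3\|_{C^\alpha}\lesssim\delta$. By Lemma 3.1, the left side of (6.1) is at most $C(\varepsilon^\eta+\varpi(\varepsilon))\delta$. ∎

To estimate second derivatives we differentiate along vector fields tangent to the fixed boundary. We use the Lie derivative of a density, which commutes with the divergence, as is done for free surface flows in [L, section 4].

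**Proposition 6.2.** *If $\varepsilon$ is small, $Z\in\mathcal K$, and $I\subset[0,T]$ is an interval, then*
$$\Big\|\int_IR(t,Z(t))\,dt\Big\|_{E^{1+\alpha}}\lesssim|I|^\eta.\tag{6.2}$$

*Proof.* Fix $t$ and write
$$\mathcal P=P(z,\nabla U)+\Phi_+\Xi(z),\qquad\mathcal F=\Phi_+f(z)+\mathbf 1_{\{\Phi>0\}}\tilde\mu(z)N(U).$$
The flux $\mathcal P$ is a function of $(y,\nabla U)$ that is Lipschitz in $y$ and smooth in $\nabla U$. Its derivative in $\nabla U$ is close to $A_0$, and $\mathcal F$ is bounded. The usual difference quotient argument therefore gives $U\in H^2(\Omega)$. It follows that $\mathcal P\in H^1$ and $\operatorname{div}\mathcal P=\mathcal F$.

Call a function *piecewise regular* if it has the form $F^0+\mathbf 1_{\{\Phi>0\}}F^1$, with $F^0,F^1$ bounded in $C^\alpha$ uniformly in $t$. By (5.5) and Lemma 3.1, such a function has $|||\cdot|||\lesssim|I|^\eta$. The function $\mathcal F$ is piecewise regular. Since $z$ is bounded in $C^{1,\alpha}$, we also have
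$$\partial_k\mathcal P=\hat A\,\partial_k\nabla U+(\text{piecewise regular}),\qquad\hat A=\partial_QP(z,\nabla U).\tag{6.3}$$

Let $S$ be a $C^{1,\alpha}$ vector field on $\overline\Omega$ tangent to $\partial\Omega$, and let $\mathcal P^j$ be the columns of $\mathcal P$. For smooth $\psi$, use $S^k\partial_k\psi$ as a test function in (2.2) and integrate by parts along $S$. There is no boundary term, and summing over repeated indices we get
$$\int_\Omega\Big(\partial_k(S^k\mathcal P^j)-\mathcal P^k\partial_kS^j-\mathcal FS^j\Big)\cdot\partial_j\psi\,dy=0.$$
By (6.3), the function $w=S^k\partial_kU$ therefore satisfies
$$\int_\Omega(\hat A\nabla w+F)\!:\!\nabla\psi\,dy=0\tag{6.4}$$
with $F$ piecewise regular. This is (2.4) with $V$ equal to the identity matrix and with the bounded function $g=-w$. Proposition 3.2 gives $|||\nabla w|||\lesssim|I|^\eta$.

Choose finitely many such fields $S$ with no common zero in $\overline\Omega$. We have bounded $(\nabla^2U)S$ for each of them. By (6.3) and $\operatorname{div}\mathcal P=\mathcal F$, the contraction $\hat A^{jk}\partial_j\partial_kU$ is piecewise regular.

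These quantities determine $\nabla^2U$ at each point. Indeed, a Hessian that annihilates a vector $S\neq0$ has the form $v\otimes\xi\otimes\xi$ with $\xi=S^\perp$. Its contraction is $\hat A(v\otimes\xi)\xi$, which vanishes only if $v=0$. The linear map $\mathcal L$ that sends $\nabla^2U$ to these quantities is thus uniformly injective, and its left inverse $(\mathcal L^T\mathcal L)^{-1}\mathcal L^T$ is bounded in $C^\alpha$. Hence
$$|||\nabla^2U|||\lesssim|I|^\eta.$$

Finally, $\nabla\Lambda_Z=\ell_1\nabla^2U+\ell_2$ with $\ell_1,\ell_2$ bounded in $C^\alpha$. Estimate (6.2) follows from Lemma 3.1. ∎

## 7. The iteration.

*Proof of Theorem 1.1.* Fix $\varepsilon$ so small that the results of sections 4–6 hold. We will then choose $T\le\varepsilon$ and $\varepsilon_*\le\varepsilon/2$ depending on $\varepsilon$. Let $Z_*=(\mathrm{id},\varphi_*)$ be an initial state with $\|Z_*-Z_0\|_{E^{1+\alpha}}\le\varepsilon_*$, and let
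$$\mathcal K_*=\{Z\in\mathcal K:Z(0)=Z_*\}.$$

*The set $\mathcal K_*$ is not empty.* Since $Z_1\in E^\beta$, there is a smooth $\tilde Z_1$ within distance $\varepsilon/2$ of $Z_1$ in $E^\alpha$. For small $T$, the path $Z_0+t\tilde Z_1$ satisfies (4.4). Applying (4.5) to this path, we see that $e_i$ and $e_j$ have the same sign whenever $2B_i$ meets $2B_j$. There is therefore a smooth function $\chi$ with $\chi/e_i\ge1/4$ on $B_i$ for every $i$. For small $T$, the path $Z_*+t\tilde Z_1+t^2(0,\chi)$ belongs to $\mathcal K_*$.

*The iteration preserves $\mathcal K_*$.* For $Z\in\mathcal K_*$ define
$$(\mathcal TZ)(t)=Z_*+\int_0^tR(t',Z(t'))\,dt'.\tag{7.1}$$
By Proposition 6.2,
$$\|\mathcal TZ(t)-Z_0\|_{E^{1+\alpha}}\le\varepsilon/2+CT^\eta\le\varepsilon$$
if $T$ is small. By (4.4), $Z(t)-Z_*$ is $O(T)$ in $E^\alpha$ and bounded in $E^{1+\alpha}$. Interpolation gives
$$\|Z(t)-Z_0\|_{E^\beta}\lesssim\varepsilon_*+T^{1-\beta+\alpha}.$$
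By the remark after (2.14), we then have $\|R(t,Z(t))-Z_1\|_{E^\alpha}\le\varepsilon$ if $T$ and $\varepsilon_*$ are small. This proves (4.4) for $\mathcal TZ$.

The second component of $\mathcal TZ$ is a primitive of $\Lambda_Z$. By (4.5), the function $\Lambda_Z(t,y)/e_i-t/2$ is nondecreasing in $t$ for $y\in B_i$. This proves (5.1) for $\mathcal TZ$.

*Existence and dependence on the data.* By Proposition 6.1, $\mathcal T$ is a contraction of the complete metric space $\mathcal K_*$. Its fixed point is a solution. This solution is continuous with values in $E^{1+\alpha}$ by Proposition 6.2, and its velocity is bounded in $C^{1,\beta}$ by Proposition 2.5.

For two such solutions, (6.1) gives
$$\delta\le\|Z_*-Z_*'\|_{E^\alpha}+\delta/2,$$
which proves (1.8). In case (II), (4.4) shows that $\{\Phi(t)=0\}$ is a regular $C^{1,\alpha}$ level set transversal to $\partial\Omega$. The grounding line is its image under $X(t)$.

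*Uniqueness.* Let $(Z',U')$ be another solution in the sense of Definition 2.1 with $Z'(0)=Z_*$. Let $t_1$ be the largest time such that $Z'=Z$ on $[0,t_1]$. Suppose that $t_1<T$. By continuity there is $T'>t_1$ such that, on $[0,T']$, the path $Z'$ stays in $\mathcal U$ and within distance $2\varepsilon$ of $Z$ in $E^\alpha$.

By uniqueness of the velocity, $U'=U(Z')$ almost everywhere on this interval. Proposition 6.1 then gives $\delta\le\delta/2$. Hence $Z'=Z$ on $[0,T']$, contrary to the choice of $t_1$. ∎

## 8. Initial data satisfying the conditions.

*Proof of Theorem 1.2.* The derivation of (6.4) applies to the state $Z_0$, with fields $S$ that equal a coordinate field near a given interior point. Near each point of $\Gamma_0\cap\Omega$, the function $w=\partial_ku_0$ thus solves (6.4) with $F=F^0+\mathbf 1_{G_0}F^1$ and $F^0,F^1\in C^\alpha$. By Lemma 4.1 and (E2), $w$ is the sum of a Lipschitz function and a $C^{1,\alpha}$ function there. Consequently $\varphi_1$ is locally Lipschitz on the curve $\Gamma_0\cap\Omega$.

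A Lipschitz function on a compact interval takes almost every value only finitely many times. The set $\Gamma_0\cap\partial\Omega$ is finite, and $\varphi_1$ is continuous on $\Gamma_0$. Hence, for almost every $c_0$, the function $\varphi_1+c_0$ has finitely many zeros on $\Gamma_0$, and all of them lie in $\Omega$.

Fix such a $c_0$. Adding $c_1t$ to $a$ does not change $u_0$, $\varphi_1$ or $u_1$, and by (4.3) it adds $c_1$ to $\varphi_2$. So only finitely many values of $c_1$ have to be excluded. ∎

We next give data that satisfy (1.6), for arbitrary $p,m,\kappa$.

**Example 8.1.** Let $\Omega$ be any smooth bounded domain containing the closed unit disc. Let $\mu=1$ and $\sigma_0=(1-r)/2$. Choose $k>0$ with $\Sigma(kI)=\sigma_0I$, and set $u_0=kx$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,1/2]$. Define radial functions $h_0>\sigma_0$ and $b$ of $\rho=|x|$ by
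$$(h_0-\sigma_0)^2=(1-\sigma_0)^2+2\int_\rho^\infty\chi(\varrho)(k\varrho)^m\,d\varrho,\qquad b'=-\frac{(1-\chi)(k\rho)^m}{h_0},\qquad b(1)=-r.$$
Then $b$ is smooth, $h_0\in C^{1,m}$, and $h_0=1$ for $\rho\ge1/2$. We have $\varphi_0'<0$ for $\rho>0$ and $\varphi_0(1)=0$. So $G_0$ is the unit disc and $\Gamma_0$ is a regular curve.

In $G_0$, equation (1.2) reads
$$(h_0-\sigma_0)h_0'+h_0b'=-(k\rho)^m,$$
which holds by construction. Outside $G_0$ both sides of (1.2) vanish, and (1.5) holds on $\partial\Omega$. Thus $u_0$ is the initial velocity, and it satisfies (1.6). By Proposition 2.5, condition (1.6) holds for all nearby thicknesses as well.

By choosing $a(0,\cdot)$ we can make $\varphi_1$ any smooth function on the unit circle. This gives data of type (I). After adjusting $\partial_ta$, it also gives data of type (II) with grazing points.

We may also raise the bed under the floating part until it touches the ice at one point, which does not change $u_0$. If $a$ is large and positive, then (I) holds, and the solution immediately develops a new grounded component.

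Without any assumption on the data, the thickness need not be unique.

**Example 8.2.** Let $p=2$, $m=1$ and $\mu=1$, and let $\Omega$ be the unit disc. Take $h_0=1$, $b=-r$ and $a$ constant. Then $\varphi_0\equiv0$, so that $G_0$ is empty and $\Gamma_0=\overline\Omega$.

If $a<(1-r)/3$, there is a floating solution with spatially constant thickness:
$$u=\frac{(1-r)h}6\,x,\qquad\frac{dh}{dt}=a-\frac{1-r}3h^2 .$$
It has $\varphi<0$ for $t>0$.

Now replace $\mathbf 1_{\{\Phi>0\}}$ by $1$ and $\Phi_+$ by $\Phi$ in (2.2). The velocity equation is then linear and coercive, with coefficients that are smooth in $z$. By the Schauder estimate its solution depends on $Z\in E^\beta$ in a locally Lipschitz way. Picard's theorem gives a solution of this modified system in $C^1([0,T];E^\beta)$.

Its initial velocity is radial and solves $2\nabla\operatorname{div}u=u$. The radial component is therefore $v=C\,I_1(\rho/\sqrt2)$, where $I_1$ is the modified Bessel function and $C>0$ is determined by
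$$2v'(1)+v(1)=(1-r)/2.$$
The power series of $I_1$ shows that $\operatorname{div}u$ increases with $\rho$ and that $v(1)<v'(1)$. Hence
$$\max_{\overline\Omega}\operatorname{div}u=v'(1)+v(1)<\tfrac23\big(2v'(1)+v(1)\big)=\frac{1-r}3 .$$
Choose $a$ strictly between the two ends of this inequality. Then $\partial_t\Phi>0$ on $\overline\Omega$ at $t=0$, so $\Phi>0$ for small $t>0$. The modified solution is therefore a solution of the original problem. The same initial data thus give one solution that floats and another that is grounded everywhere.
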